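\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\def\irr#1{{\rm Irr}(#1)}
\def\cd#1{{\rm cd}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\fit#1{{\bf F}(#1)}
\def\frat#1{{\bf \Phi}(#1)}
\def\cO{{\mathcal O}}

\begin{document}

\title{Huppert's rho-sigma problem and Boolean satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of primes larger than $3$ divide a single irreducible character degree of a finite solvable group with trivial Frattini subgroup. Each prime is assigned a Boolean clause, whose variables are chief factors of the group, and a set of primes divides some degree exactly when its clauses can be satisfied simultaneously. Conversely, every family of clauses arises, on any prescribed primes. Thus, for these groups and away from the primes $2$ and $3$, Huppert's $\rho$-$\sigma$ problem is the maximum satisfiability problem. We deduce sharp local-to-global theorems. For instance, if any two primes of a set $\pi$ divide a common degree, then one degree is divisible by at least $\frac{\sqrt5-1}{2}|\pi|$ primes of $\pi$, and the golden ratio is best possible. We also obtain a lower bound for $\sigma(G)$, and a criterion for a set of primes to divide a degree, that are valid for every finite solvable group.
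\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and, for $\chi\in\irr G$, let $\pi(\chi)$ be the set of prime divisors of $\chi(1)$. As usual, put
$$\rho(G)=\bigcup_{\chi\in\irr G}\pi(\chi)\qquad\text{and}\qquad\sigma(G)=\max_{\chi\in\irr G}|\pi(\chi)|.$$
Much of the arithmetical theory of character degrees revolves around one question: \emph{which sets of primes divide a single degree?}

Huppert's $\rho$-$\sigma$ conjecture concerns the size of the largest such set, and asserts that $|\rho(G)|\leq2\sigma(G)$ for solvable $G$. Manz and Wolf obtained the bound $3\sigma(G)+2$ (see \cite[Section~17]{MW}), which was lowered to $3\sigma(G)$ by Akhlaghi, Dolfi and Pacifici \cite{ADP} and by Liu and Yang \cite{LY}; see also the survey \cite{M}. The main work in \cite{ADP} is done in groups with trivial Frattini subgroup, where two degrees are shown to cover all of $\rho(G)$ except possibly one of the primes $2$ and $3$ (\cite[Proposition~4.4]{ADP}).

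The theory of the degree graph studies the same question for sets of two primes. For solvable groups, P\'alfy \cite{P} proved that the complement of this graph has no triangles, and by \cite{ACDKP} it is even bipartite. The family of all sets that divide a degree is a simplicial complex, of the kind studied by Jensen \cite{J}. The results above bound its dimension and constrain its edges, but they do not describe it.

In this paper we describe the whole family, for primes larger than $3$ and solvable groups with trivial Frattini subgroup, and we determine exactly which families occur. The answer is expressed in the language of propositional logic. A \emph{clause} is either the constant ``true'', called the \emph{trivial} clause, or a non-empty disjunction of literals $x_i$ or $\neg x_i$ in distinct Boolean variables. A family of clauses (repetitions are allowed) is \emph{satisfiable} if some assignment of the variables makes all of them true. We write $\rho_{\geq5}(G)$ for $\rho(G)-\{2,3\}$.

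\begin{ThmA}
\
\begin{enumerate}[\upshape(a)]
\item Let $G$ be a finite solvable group with $\frat G=1$, and write $\fit G=M_1\times\cdots\times M_t$, with each $M_i$ minimal normal in $G$. Then there are clauses $C_r$, for $r\in\rho_{\geq5}(G)$, in variables $x_1,\dots,x_t$, such that for every $\pi\subseteq\rho_{\geq5}(G)$,
$$\pi\subseteq\pi(\chi)\text{ for some }\chi\in\irr G\iff(C_r)_{r\in\pi}\text{ is satisfiable}.$$
If $C_r$ is non-trivial, then it involves $x_i$ if and only if $r$ divides $|G:\cent G{M_i}|$.
\item Conversely, let $\Pi$ be any finite set of primes larger than $3$, and let $(C_r)_{r\in\Pi}$ be any family of clauses. Then there is a finite solvable group $G$, with $\frat G=1$ and $\Pi\subseteq\rho(G)$, for which the displayed equivalence holds for every $\pi\subseteq\Pi$.
\end{enumerate}
\end{ThmA}

In this setting, then, $\sigma(G)$ is the largest number of simultaneously satisfiable clauses, up to an error of at most $2$. The factor $2$ in Huppert's conjecture corresponds to the fact that every clause is satisfied by a given assignment or by its negation. Two primes are non-adjacent in the degree graph precisely when their clauses are $x_i$ and $\neg x_i$ for some $i$.

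Since Theorem~A goes in both directions, it transfers extremal results together with their sharpness. For $k\geq1$, let $c_k$ be the largest real number with the following property: whenever every subfamily of at most $k$ members of a finite family of clauses is satisfiable, some assignment satisfies at least a proportion $c_k$ of the family. Clearly $c_1=1/2$. Lieberherr and Specker proved that $c_2=(\sqrt5-1)/2$ and $c_3=2/3$ (see \cite{LS} and \cite{Y}), and Trevisan \cite{T} proved that $c_k$ tends to $3/4$.

\begin{ThmB}
Let $G$ be a finite solvable group with $\frat G=1$, and let $\pi\subseteq\rho_{\geq5}(G)$. Assume that every set of at most $k$ primes of $\pi$ divides some irreducible character degree of $G$. Then there exists $\chi\in\irr G$ with
$$|\pi(\chi)\cap\pi|\geq c_k|\pi|.$$
For every $k$, the constant $c_k$ is best possible.
\end{ThmB}

In particular, if such a group has a complete degree graph, then
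$$|\rho(G)|\leq\frac{1+\sqrt5}{2}\,\sigma(G)+2.$$

One direction of Theorem~A applies to every solvable group. Write $\fit G/\frat G=M_1\times\cdots\times M_t$ as a direct product of chief factors of $G$ and, for a prime $r$, let $I_r$ be the set of indices $i$ such that $r$ divides $|G:\cent G{M_i}|$.

\begin{ThmC}
Let $G$ be a finite solvable group, and let $\pi$ be a set of primes larger than $3$ that divide $|G:\fit G|$.
\begin{enumerate}[\upshape(a)]
\item There exists $\chi\in\irr G$ with $|\pi(\chi)\cap\pi|\geq\sum_{r\in\pi}\big(1-2^{-|I_r|}\big)$.
\item If $|\bigcup_{r\in\pi_0}I_r|\geq|\pi_0|$ for every $\pi_0\subseteq\pi$, then $\pi\subseteq\pi(\chi)$ for some $\chi\in\irr G$.
\end{enumerate}
\end{ThmC}

These results have two limitations. They say nothing about the primes $2$ and $3$. Moreover, when $\frat G\neq1$, they give only sufficient conditions for a set of primes to divide a degree, and they ignore the normal Sylow subgroups. In particular, Huppert's conjecture itself is not proved here.

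The following example shows where the clauses come from.

\begin{example}\label{ex}
Let ${\rm A\Gamma L}_1(q^n)$, with $q$ a prime, be the group of all affine semilinear transformations of the field of order $q^n$. The non-principal characters of its translation subgroup form a single orbit, with cyclic inertia quotient, so the irreducible characters above them have degree $q^n-1$. All the other degrees divide $n$, and $n$ occurs, by induction from a faithful character of the multiplicative group of the field. So the group offers a choice between two degrees: $q^n-1$ (``true'') and $n$ (``false'').

For $G={\rm A\Gamma L}_1(2^5)\times{\rm A\Gamma L}_1(3^5)$, we get
$$C_{31}=x_1,\qquad C_{11}=x_2,\qquad C_5=\neg x_1\vee\neg x_2.$$
Any two of the primes $5$, $11$, $31$ divide a degree of $G$, but no degree is divisible by all three.
\end{example}

Part (b) of Theorem~A follows by taking direct products of these groups. The substance of part (a) is that nothing else can happen: other primitive actions, imprimitive actions and subdirect products create no obstruction of a new kind. All groups considered below are finite.

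\section{Preliminaries}

We shall freely use two theorems of It\^o: every irreducible character degree divides the index of each abelian normal subgroup and, for $G$ solvable, $r\notin\rho(G)$ if and only if $G$ has an abelian normal Sylow $r$-subgroup (\cite[6.15 and 12.34]{I}).

If $W$ is a finite field, we write $\Gamma(W)$ for the group of maps $w\mapsto aw^\tau$, where $a\in W^\times$ and $\tau$ is a field automorphism. A group acting on a finite vector space $W$ is called \emph{semilinear} on $W$ if it induces a subgroup of $\Gamma(W)$, for some identification of $W$ with the additive group of a field. The other primitive actions are handled by the following theorem of Manz and Wolf, which is used in the same way in \cite{ADP}.

\begin{theorem}[{\cite[Theorem~11.3]{MW}}]\label{primitive}
Let the solvable group $K$ act faithfully and primitively on a finite vector space $W$. If $K$ is not semilinear on $W$, then there is a non-zero $w\in W$ such that $|K:\cent Kw|$ is divisible by every prime $r\geq5$ that divides $|K|$.
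\end{theorem}

Let $S$ be a permutation group. We call a non-empty set $\Lambda$ of points \emph{admissible} if the index in $S$ of its setwise stabilizer is divisible by every prime $r\geq5$ that divides $|S|$. The next lemma adapts the proof of \cite[Proposition~4.3]{ADP}. It will be essential that two different sizes are available.

\begin{lemma}\label{subsets}
A transitive solvable permutation group $S$ of degree $n\geq2$ has two admissible sets of different sizes.
\end{lemma}

\begin{proof}
Suppose first that $S$ is primitive. If $n\geq10$, then by \cite[Theorem~5.6]{MW} some set of size different from $n/2$ has trivial stabilizer; we take this set and its complement. Let $n\leq9$. As $S$ is an affine group, a prime $r\geq5$ can divide $|S|$ only if $(n,r)$ is $(5,5)$, $(7,7)$ or $(8,7)$. In these cases an element of order $r$ stabilizes no set of size $2$ or $3$, so all such sets are admissible. In the remaining cases every non-empty set is admissible.

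Now let $S$ be imprimitive, and let $\Sigma$ be a minimal block with $|\Sigma|>1$. Its stabilizer induces a primitive group $S_0$ on $\Sigma$, which has admissible sets $\Sigma_1,\Sigma_2$ of different sizes. By induction, there is a set $\mathcal B$ of blocks that is admissible for the group $\overline S$ induced on the block system, and we may assume $\Sigma\in\mathcal B$. For $i=1,2$, form $\Lambda_i$ by taking one translate of $\Sigma_i$ inside each block of $\mathcal B$, namely $\Sigma_i$ itself inside $\Sigma$. Then $|\Lambda_1|\neq|\Lambda_2|$.

Suppose that a Sylow $r$-subgroup $R$ of $S$ stabilizes $\Lambda_i$, where $r\geq5$. Then $R$ stabilizes $\mathcal B$, so $r\nmid|\overline S|$. Hence $R$ stabilizes $\Sigma$ and induces on it a Sylow $r$-subgroup of $S_0$. This subgroup stabilizes $\Sigma_i$, so $r\nmid|S_0|$. Since $S$ embeds in $S_0\wr\overline S$, we get $r\nmid|S|$. Thus $\Lambda_i$ is admissible.
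\end{proof}

We also need the following elementary fact.

\begin{lemma}\label{metabelian}
If $K$ is metabelian, then $\pi(\beta)=\rho(K)$ for some $\beta\in\irr K$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian subgroup of $K$ containing $K'$. Then $B=K/A$ is abelian and acts faithfully on $\irr A$, and every prime in $\rho(K)$ divides $|B|$. Write $\irr A$ as a direct product of indecomposable $B$-modules $U_j$, where $U_j$ is an $\ell_j$-group for some prime $\ell_j$. By coprime action, a Sylow $r$-subgroup of $B$ with $r\neq\ell_j$ either centralizes $U_j$ or has no non-trivial fixed point on it. Choose $1\neq\lambda_j\in U_j$, not fixed by the Sylow $\ell_j$-subgroup of $B$ unless the latter centralizes $U_j$. Then no non-trivial Sylow subgroup of $B$ fixes $\lambda=\prod_j\lambda_j$, and any $\beta\in\irr{K|\lambda}$ has the required property.
\end{proof}

\section{Subgroups of products of semilinear groups}

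In this section, $W=\bigoplus_{\omega\in\Omega}W_\omega$ is a finite direct sum of finite fields, possibly of different characteristics, and $L$ is any subgroup of $\prod_\omega\Gamma(W_\omega)$. The \emph{support} of a vector is the set of indices of its non-zero components. Let $E_\omega\cong W_\omega^\times$ be the group of multiplications of $W_\omega$, and set
$$E_\Delta=\prod_{\omega\in\Delta}E_\omega\quad(\Delta\subseteq\Omega),\qquad E=E_\Omega,\qquad A=L\cap E.$$
The group $L$ is metabelian, and it acts on $E$ by conjugation through the abelian group $L/A$. Note that $E_\Delta$ acts regularly on the set of vectors with support $\Delta$.

Let $r$ be a prime divisor of $|L|$. Writing $L_\omega$ for the image of $L$ in $\Gamma(W_\omega)$, define
$$P_r=\{\omega: r\text{ divides }|L_\omega\cap E_\omega|\},\qquad N_r=\{\omega: r\text{ divides }|L_\omega:L_\omega\cap E_\omega|\}.$$
A Sylow $r$-subgroup $R$ of $L$ acts non-trivially on $W_\omega$ if and only if $\omega\in P_r\cup N_r$. It acts non-trivially on $E_\omega$ if and only if $\omega\in N_r$. These two sets will supply the positive and the negative literals of $C_r$.

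We say that $\Delta\subseteq\Omega$ is \emph{$r$-tight} if $R$ is abelian and every vector with support $\Delta$ is fixed by exactly one Sylow $r$-subgroup of $L$. This is a version, for a prescribed support, of the condition $\mathcal N_r$ familiar from work on the degree graph (see \cite{C}). Whether $\Delta$ is $r$-tight depends only on $\Delta\cap(P_r\cup N_r)$.

Put $Z=[{\bf O}_{r'}(A),R]$. Both $Z$ and $\cent{E_\Delta}R$ are $L$-invariant, and the projection of $E$ onto $E_\Delta$ induces a homomorphism of $L$-modules
$$\varphi_{r,\Delta}\colon Z\longrightarrow E_\Delta/\cent{E_\Delta}R.$$

\begin{lemma}\label{tight}
Let $\Delta\subseteq\Omega$.
\begin{enumerate}[\upshape(a)]
\item If $\Delta\cap P_r\neq\emptyset$, then no Sylow $r$-subgroup of $L$ fixes a vector with support $\Delta$.
\item If $\Delta\cap P_r=\emptyset$, then $R$ fixes some vector $w$ with support $\Delta$. For $e\in E_\Delta$, the number of Sylow $r$-subgroups of $L$ fixing $we$ is the size of the fibre of $\varphi_{r,\Delta}$ over $e\,\cent{E_\Delta}R$.
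\end{enumerate}
Hence $\Delta$ is $r$-tight if and only if $R$ is abelian, $\Delta\cap P_r=\emptyset$ and $\varphi_{r,\Delta}$ is bijective.
\end{lemma}

\begin{proof}
If $\omega\in P_r$, then each Sylow $r$-subgroup has an element inducing a non-trivial multiplication on $W_\omega$. This proves (a).

If $\omega\notin P_r$, then the image of $R$ in $\Gamma(W_\omega)$ embeds in the Galois group, so it fixes a non-zero vector by Hilbert's Theorem~90. This gives $w$.

The subgroup $AR={\bf O}_{r'}(A)R$ is normal in $L$, and ${\bf O}_{r'}(A)=Z\times\cent{{\bf O}_{r'}(A)}R$. Therefore $z\mapsto R^z$ is a bijection from $Z$ onto the set of Sylow $r$-subgroups of $L$. Finally, $R^z$ fixes $we$ if and only if $R$ fixes $wez^{-1}$, that is, if and only if $\varphi_{r,\Delta}(z)=e\,\cent{E_\Delta}R$.
\end{proof}

Once the support is fixed, different primes do not compete with each other. The proof varies the coefficients of a vector modulo the action of $A$; a similar device is applied to a single prime in \cite[Section~6]{Ch}.

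\begin{proposition}\label{generic}
For every $\Delta\subseteq\Omega$ there exist a vector $u$ with support $\Delta$ and a character $\beta\in\irr{\cent Lu}$ such that $|L:\cent Lu|\,\beta(1)$ is divisible by every prime divisor $r$ of $|L|$ for which $\Delta$ is not $r$-tight.
\end{proposition}

\begin{proof}
Identify the set of vectors with support $\Delta$ with the group $E_\Delta$. Let $\tau$ be the set of prime divisors $r$ of $|L|$ such that $\Delta\cap P_r=\emptyset$ and $\varphi_{r,\Delta}$ is not surjective. By Lemma~\ref{tight}, for $r\in\tau$ the vectors with support $\Delta$ that are fixed by some Sylow $r$-subgroup form a coset $K_r$ of a proper subgroup of $E_\Delta$ containing $\cent{E_\Delta}R$.

Choose a prime $\ell(r)$ dividing the index of this subgroup. Then $R$ acts non-trivially on the cyclic Sylow $\ell(r)$-subgroup of some $E_\omega$. So $r$ divides $\ell(r)(\ell(r)-1)$, and in particular $r\leq\ell(r)$.

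Fix a prime $\ell$, and let $Q$ be the Sylow $\ell$-subgroup of $E_\Delta$. Fewer than $\ell$ primes $r\in\tau$ have $\ell(r)=\ell$, and for each of them the projection of $K_r$ to $Q$ has at most $|Q|/\ell$ elements. Hence some element of $Q$ avoids all these projections. Multiplying such elements over all $\ell$, we obtain a vector $u$ that lies in no $K_r$.

Now let $r$ be a prime divisor of $|L|$ for which $\Delta$ is not $r$-tight. If $r\in\tau$ or $\Delta\cap P_r\neq\emptyset$, then $r$ divides $|L:\cent Lu|$. Otherwise $\varphi_{r,\Delta}$ is surjective, and either it is not injective or $R$ is non-abelian. By Lemma~\ref{tight}, the Sylow $r$-subgroups of $\cent Lu$ are then non-normal or non-abelian, so $r\in\rho(\cent Lu)$. It remains to choose $\beta$ by Lemma~\ref{metabelian}.
\end{proof}

\section{Groups with trivial Frattini subgroup: a proof of Theorem~A}

Let $G$ be as in Theorem~A(a). By Gasch\"utz's theorem (\cite[III.4.4 and III.4.5]{H}), $\fit G$ has a complement $H$, which acts faithfully on
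$$V=\irr{\fit G}=V_1\oplus\cdots\oplus V_t,\qquad V_i=\irr{M_i}.$$
We have that $\rho(G)$ is the set of prime divisors of $|H|$. Each $v\in V$ extends to its inertia group, so Clifford theory gives
\begin{equation}\label{degrees}
\cd G=\{\,|H:\cent Hv|\,\alpha(1)\ :\ v\in V,\ \alpha\in\irr{\cent Hv}\,\}.
\end{equation}

Decompose each $V_i$ into \emph{blocks}, permuted transitively by $H$, in such a way that the stabilizer of each block acts primitively on it. Call a block semilinear if its stabilizer is semilinear on it. Let $W_\omega$, for $\omega\in\Omega$, be the semilinear blocks, and let $W$ be their sum. Thus $H$ acts on $\Omega$, and $V=W\oplus W'$, where $W'$ is the sum of the other blocks. We choose a field structure on one block in each orbit of $\Omega$ and transport it to the others. Then $E_\omega^h=E_{\omega h}$ for all $h\in H$.

Let $L$ be the normal subgroup of $H$ consisting of the elements that centralize $W'$ and stabilize every $W_\omega$. Then $L\leq\prod_\omega\Gamma(W_\omega)$, and we use the notation of Section~3. The sets $P_r$ and $N_r$ are unions of $H$-orbits.

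Write $|W_\omega|=q^n$, with $q$ a prime, and let $\Omega_0$ be the set of those $\omega$ for which $n$ has a prime divisor larger than $3$. For $\omega\in\Omega_0$, Zsigmondy's theorem (\cite[Theorem~6.2]{MW}) provides a prime $\ell$ modulo which $q$ has order $n$. Take the least such $\ell$, and let $Z_\omega$ be the subgroup of order $\ell$ of $E_\omega$. We have $\ell>n$, and the Galois group of $W_\omega$ acts faithfully on $Z_\omega$. Consequently, for $r\geq5$ and $R$ a Sylow $r$-subgroup of $L$,
\begin{equation}\label{zsig}
\omega\in N_r\quad\Longrightarrow\quad\omega\in\Omega_0,\quad r\neq|Z_\omega|,\quad[Z_\omega,R]=Z_\omega.
\end{equation}

The variables that actually occur in our clauses are indexed by
$$X=\{\omega\in\Omega_0\ :\ \omega\text{ is fixed by }H,\text{ and }Z_\omega\leq A\}.$$
The last condition says that $H$ contains a copy of $Z_\omega$ acting on $W_\omega$ and on no other block. The key step is that, outside $X$, one choice of support serves all primes at once.

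\begin{proposition}\label{key}
There is a set $\Lambda\subseteq\Omega-X$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For each $H$-orbit $\cO\subseteq\Omega-X$, the set $\Lambda\cap\cO$ is admissible for the group induced by $H$ on $\cO$.
\item Let $Y\subseteq X$, and let $r\geq5$ be a prime divisor of $|L|$. If $\Lambda\cup Y$ is $r$-tight, then $N_r\subseteq Y$ and $P_r\subseteq X-Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an orbit \emph{long} if it has more than one element. For a long orbit $\cO\subseteq\Omega_0$ and a finite $L$-module $U$, let $m_\cO(U)$ be the number of composition factors of $U$ that are $L$-isomorphic to $Z_\omega$ for some $\omega\in\cO$. Conjugation by $H$ permutes these modules $Z_\omega$, so $m_\cO(E_{\omega'})$ depends only on the $H$-orbit of $\omega'$. It is positive for $\omega'\in\cO$.

We first construct $\Lambda$ satisfying (a) and
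\begin{equation}\label{avoid}
m_\cO(E_{\Lambda\cup X})\neq m_\cO(A)\qquad\text{for every long orbit }\cO\subseteq\Omega_0.
\end{equation}
Put into $\Lambda$ all the fixed points of $H$ on $\Omega-X$. On each long orbit, Lemma~\ref{subsets} offers two admissible sets of different sizes; start with the larger one. Whenever (\ref{avoid}) fails for some orbit $\cO$, replace the set chosen on $\cO$ by the smaller one.

Such a replacement strictly decreases $m_\cO(E_{\Lambda\cup X})$, and it increases none of the numbers $m_{\cO'}(E_{\Lambda\cup X})$. From then on we therefore have $m_\cO(E_{\Lambda\cup X})<m_\cO(A)$, and (\ref{avoid}) never fails for $\cO$ again. So the process ends with a set $\Lambda$ satisfying (a) and (\ref{avoid}).

To prove (b), assume that $\Delta=\Lambda\cup Y$ is $r$-tight, and let $R$ and $Z$ be as in Section~3. By Lemma~\ref{tight}, $\Delta\cap P_r=\emptyset$ and $\varphi=\varphi_{r,\Delta}$ is bijective. As $P_r$ is a union of orbits and $\Lambda$ meets every orbit outside $X$, we get $P_r\subseteq X-Y$.

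If some $\omega\in X-Y$ belonged to $N_r$, then (\ref{zsig}) would give $Z_\omega=[Z_\omega,R]\leq Z$. Since $\omega\notin\Delta$, this subgroup would lie in the kernel of $\varphi$. Hence
\begin{equation}\label{off}
N_r\cap(X-Y)=\emptyset.
\end{equation}

Suppose that $N_r$ contains a long orbit $\cO$. By (\ref{zsig}), $\cO\subseteq\Omega_0$, and the modules counted by $m_\cO$ are $r'$-groups on which $R$ acts non-trivially. No such composition factor occurs in $A/Z$ or in $\cent{E_\Delta}R$. By (\ref{off}), none occurs in $E_{X-Y}$ either. As $\varphi$ is an isomorphism of $L$-modules, we obtain
$$m_\cO(A)=m_\cO(Z)=m_\cO\big(E_\Delta/\cent{E_\Delta}R\big)=m_\cO(E_\Delta)=m_\cO(E_{\Lambda\cup X}),$$
contrary to (\ref{avoid}).

Thus $N_r$ consists of fixed points of $H$. Those outside $X$ lie in $\Lambda$, so (\ref{off}) gives $N_r\subseteq\Delta$. Now $T=[{\bf O}_{r'}(E),R]$ satisfies
$$Z\leq T\leq E_{N_r}\leq E_\Delta\qquad\text{and}\qquad\cent TR=1.$$
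So $T$ injects into $E_\Delta/\cent{E_\Delta}R$, while its subgroup $Z$ maps onto this quotient. It follows that $T=Z\leq A$. For $\omega\in N_r$ we have $Z_\omega\leq T$ by (\ref{zsig}), whence $\omega\in X$. Together with (\ref{off}), this shows that $N_r\subseteq Y$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~A]
(a) Fix $\Lambda$ as in Proposition~\ref{key}. For $\omega\in X$, the block $W_\omega$ is one of the modules $V_i$, and we write $x_\omega$ for $x_i$.

Call $r\in\rho_{\geq5}(G)$ \emph{constrained} if $r\nmid|H:L|$ and $\Lambda\cup Y$ is $r$-tight for some $Y\subseteq X$. For such a prime, $P_r$ and $N_r$ are disjoint subsets of $X$, by Proposition~\ref{key}(b). Their union is non-empty, and it indexes exactly those $V_i$ on which a Sylow $r$-subgroup of $H$ acts non-trivially. Define
$$C_r=\bigvee_{\omega\in P_r}x_\omega\ \vee\bigvee_{\omega\in N_r}\neg x_\omega.$$
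If $r$ is not constrained, let $C_r$ be the trivial clause. The last assertion of (a) is then clear. Since tightness depends only on the intersection with $P_r\cup N_r$, Proposition~\ref{key}(b) also shows that, for constrained $r$,
\begin{equation}\label{false}
\text{every }\Delta\subseteq\Omega\text{ with }N_r\subseteq\Delta\text{ and }P_r\cap\Delta=\emptyset\text{ is }r\text{-tight}.
\end{equation}

\smallskip
\emph{From a character to an assignment.} Let $\chi\in\irr G$, and write $\chi(1)=|H:\cent Hv|\,\alpha(1)$ as in (\ref{degrees}). Let $\Delta\subseteq\Omega$ be the support of the $W$-component of $v$. For $\omega\in X$, declare $x_\omega$ true if and only if $\omega\in\Delta$.

Suppose that $C_r$ is false under this assignment. Then $r$ is constrained, and $\Delta$ is $r$-tight by (\ref{false}). The Sylow $r$-subgroups of $H$ are those of $L$, and they centralize $W'$. So they are abelian, and exactly one of them fixes $v$. Thus $\cent Hv$ has $r'$-index in $H$ and has an abelian normal Sylow $r$-subgroup, whence $r\nmid\chi(1)$. Our assignment therefore satisfies $C_r$ for every prime $r\geq5$ in $\pi(\chi)$.

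\smallskip
\emph{From an assignment to a character.} Given an assignment, let $Y$ be the set of those $\omega\in X$ for which $x_\omega$ is true. Take $u\in W$ and $\beta\in\irr{\cent Lu}$ as in Proposition~\ref{generic}, for the support $\Lambda\cup Y$.

On each orbit of non-semilinear blocks choose an admissible set, and in each block of this set choose a vector as in Theorem~\ref{primitive}. Let $u'\in W'$ be the sum of these vectors, and put $v=u+u'$. As $\cent Lu=L\cap\cent Hv$ is normal in $\cent Hv$, any $\alpha\in\irr{\cent Hv|\beta}$ has degree divisible by $\beta(1)$. Also, $|L:\cent Lu|$ divides $|H:\cent Hv|$, because $L$ is normal in $H$. By (\ref{degrees}), there is $\chi\in\irr G$ whose degree is divisible by both
$$|H:\cent Hv|\qquad\text{and}\qquad|L:\cent Lu|\,\beta(1).$$

Let $r\in\rho_{\geq5}(G)$ with $r\nmid\chi(1)$. We must show that $C_r$ is false. Some Sylow $r$-subgroup $R$ of $H$ fixes $v$. In every orbit of more than one block, the blocks on which $v$ is non-zero form an admissible set, and $R$ stabilizes it. Hence $R$ stabilizes every block.

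Let $U$ be a non-semilinear block on which $v$ is non-zero. Then $R$ is a Sylow $r$-subgroup of $\norm HU$ that fixes the vector chosen in $U$, so $r\nmid|\norm HU:\cent HU|$. The same holds for all the blocks conjugate to $U$. Therefore $R$ centralizes $W'$, and so $R\leq L$.

Thus $r$ divides $|L|$ but not $|H:L|$. Since $r$ does not divide $|L:\cent Lu|\,\beta(1)$, the set $\Lambda\cup Y$ is $r$-tight. Hence $r$ is constrained, and Proposition~\ref{key}(b) gives $N_r\subseteq Y$ and $P_r\cap Y=\emptyset$. This says that $C_r$ is false, and (a) is proved.

\medskip
(b) Replacing each trivial clause by a new variable does not change which subfamilies are satisfiable. So we may assume that all the $C_r$ are non-trivial, in variables $x_1,\dots,x_t$. Let $\Pi_i^+$ and $\Pi_i^-$ be the sets of those $r\in\Pi$ for which $C_r$ contains the literal $x_i$ and $\neg x_i$, respectively. Let $n_i$ be the product of the primes in $\Pi_i^-$. By Dirichlet's theorem there is a prime $q_i$ with
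$$q_i\equiv1\pmod r\ \text{ for }r\in\Pi_i^+,\qquad q_i\equiv-1\pmod r\ \text{ for }r\in\Pi-\Pi_i^+.$$
As $n_i$ is odd, the primes of $\Pi$ that divide $q_i^{n_i}-1$ are exactly those of $\Pi_i^+$.

Set $G=\prod_i{\rm A\Gamma L}_1(q_i^{n_i})$. This is a direct product of solvable primitive groups, so it is solvable and $\frat G=1$. By Example~\ref{ex}, every product $d_1\cdots d_t$ with $d_i\in\{q_i^{n_i}-1,\,n_i\}$ is a degree of $G$, and every degree of $G$ divides one of these products. Declare $x_i$ true when $d_i=q_i^{n_i}-1$ is chosen, and false when $d_i=n_i$ is chosen. Then $r\in\Pi$ divides $d_1\cdots d_t$ if and only if $C_r$ is satisfied. This is the required equivalence. As each single clause is satisfiable, it also yields $\Pi\subseteq\rho(G)$.
\end{proof}

\section{Consequences for the $\rho$-$\sigma$ problem}

It remains to deduce Theorems~B and~C.

\begin{proof}[Proof of Theorem~B]
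Let $(C_r)$ be the clauses of Theorem~A(a). By hypothesis, every subfamily of $(C_r)_{r\in\pi}$ with at most $k$ members is satisfiable. Hence some subfamily with at least $c_k|\pi|$ members is satisfiable, and the corresponding primes divide a single degree.

Now let $c>c_k$. There is a family of $m$ clauses, for some $m$, such that any $k$ or fewer of them are satisfiable, whereas every assignment satisfies fewer than $cm$ of them. Index the family by a set $\pi$ of $m$ primes larger than $3$, and apply Theorem~A(b). The resulting group satisfies the hypothesis, and $|\pi(\chi)\cap\pi|<c|\pi|$ for all its irreducible characters $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The group $\overline G=G/\frat G$ has trivial Frattini subgroup, its Fitting subgroup is $\fit G/\frat G$, and $\pi\subseteq\rho_{\geq5}(\overline G)$. Apply Theorem~A(a) to $\overline G$. For $r\in\pi$, the clause $C_r$ is either trivial or involves exactly the variables $x_i$ with $i\in I_r$.

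A uniformly random assignment satisfies $C_r$ with probability at least $1-2^{-|I_r|}$. So some assignment satisfies at least $\sum_{r\in\pi}(1-2^{-|I_r|})$ of these clauses, and (a) follows by inflating the corresponding character to $G$.

Under the hypothesis of (b), Hall's marriage theorem gives distinct indices $i(r)\in I_r$, for $r\in\pi$. For each non-trivial $C_r$, choose the value of $x_{i(r)}$ that makes $C_r$ true. Then $(C_r)_{r\in\pi}$ is satisfied, and (b) follows.
\end{proof}

The bound in Theorem~C(a) is attained for every common value $k$ of the numbers $|I_r|$. Indeed, apply the construction in the proof of Theorem~A(b) to the $2^k$ clauses that involve all of $x_1,\dots,x_k$. Then $|I_r|=k$ for each of the $2^k$ primes, and every assignment satisfies exactly $2^k-1$ of the clauses.

\end{document}
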